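\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{times}

\newcommand{\bfi}{\bfseries\itshape}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\textbf{The Cauchy problem for the CH(n,k) family:\\[1mm]
Solvability, Nonexistence and the Sharp Gevrey Threshold\\}}
\vspace{6mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Cauchy problem is analysed for the integrable multi-component Camassa-Holm systems CH(n,k) of Holm and Ivanov with $n\ge3$ components. For $1\le k\le n$ we prove local well-posedness in the Gevrey class of order $n/(n-2)$, and we show that this order cannot be raised. In every Gevrey space of higher order, in $H^\infty$ and in every Sobolev space $H^s$ with $s\ge2$, generic initial data admit no classical solution near any point, for any positive time. This nonexistence theorem also holds for $-n\le k\le-1$. For even $n$ we obtain a local regularity theorem. It implies that a periodic datum with positive last component generates a two-sided classical solution of CH(n,1) if and only if it is Gevrey of order $n/(n-2)$.
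\end{abstract}

\section{Introduction}

{\bf Purpose.}\\
This paper determines how regular the initial data of the CH(n,k) equations must be for solutions to exist. Holm and Ivanov \cite{HI} constructed this family, with $n$ momenta and $1\le|k|\le n$ velocities, from a Lax pair. They listed the analysis of its solutions among the challenges for future work. We find that the answer changes in kind at $n=3$. For $n\ge3$ it is governed by the exponents
\begin{equation}\label{exponents}
\theta=1-\frac2n\,,\qquad \nu=\frac n2-1=\frac{n\theta}{2}\,.
\end{equation}
If $k>0$, all data whose Fourier transforms decay like $\exp(-\tau|\xi|^\theta)$, $\tau>0$, have local solutions (Theorem \ref{thm-exist}). In every space defined by a weaker Fourier weight, generic data have no classical solution at all, for either sign of $k$ (Theorem \ref{thm-non}). For even $n$ and $k>0$, under two pointwise conditions, every classical solution is automatically Gevrey of order $1/\theta$ in space (Theorem \ref{thm-reg}). The last two results concern the full nonlinear equations. They are local, so they do not depend on boundary conditions, and they require only $C^1$ momenta.

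\subsection{Brief review of the CH(n,k) family}

\paragraph{The Lax pair.}
The family arises from the linear system
\begin{equation}\label{Lax}
\Psi_{xx}=Q\Psi,\qquad \Psi_t=-U\Psi_x+\tfrac12U_x\Psi,\qquad
Q=\tfrac14+\sum_{p=1}^n\lambda^pq_p(x,t).
\end{equation}
With $K=\max(0,-k)$, the velocity has the form
\begin{equation}\label{U}
U=u_0+\sum_{j=1}^k\lambda^{-j}u_j,\quad u_k=-\tfrac12\quad(k>0),
\qquad
U=u_0+\sum_{j=1}^{K}\lambda^{j}v_j\quad(k<0),
\end{equation}
where $v_K$ is nowhere zero. All coefficients are real functions of $(x,t)$. The {\bfi CH(n,k) system} is the compatibility condition
\begin{equation}\label{CH}
Q_t+UQ_x+2U_xQ=\tfrac12U_{xxx}\qquad\hbox{for all }\lambda\ne0.
\end{equation}
It is invariant under $(x,t)\mapsto(-x,-t)$. The Camassa-Holm (CH) equation \cite{CH} is CH(1,1), and the two-component system CH2 is CH(2,1).

\paragraph{Brief history.}
Hierarchies with polynomial energy dependence were studied before \cite{HI}, for example in \cite{AF,Iv}. Bolsinov, Konyaev and Matveev later placed the multi-component CH equations in a larger class \cite{BKM1}. That class is now known to have finite-gap solutions \cite{BKM2} and Lax pairs \cite{KM}, and the density of jets of finite-gap solutions has been studied in \cite{QS}. The recent survey \cite{BKM3} describes these developments and sets the question of well-posedness aside.

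Well-posedness in Sobolev spaces is classical for CH and CH2 \cite{CE,ELY,CI}. There are also Besov and Gevrey results for these equations and for multi-component CH systems with other spectral problems \cite{ZY,LY}. We know of no published Cauchy theory for CH(n,k) with $n\ge3$.

\paragraph{Linear waves.}
The following calculation motivates (\ref{exponents}) and is not used in the proofs. A perturbation of a constant state proportional to $e^{i\xi(x-ct)}$ satisfies
\[
(U-c)\,\delta Q+2\big(Q+\tfrac14\xi^2\big)\,\delta U=0 .
\]
The phase speeds are therefore $c=U(\lambda)$, at the roots of $Q(\lambda)=-\xi^2/4$. If $q_n\ne0$ these roots have size $|\xi|^{2/n}$, and if $n\ge3$ some of them tend to infinity in non-real directions. For $k>0$ the term $u_1/\lambda$ in $U$ then produces growth at the rate $|\xi|^{\theta}$.

\paragraph{Relation to the general theory of the Cauchy problem.}
Instability and nonexistence are known for nonlinear first-order systems whose characteristic speeds are, or instantly become, non-real \cite{Me,LNT,Mo,NT}. Those theorems do not apply here. For $k>0$ the first-order part of CH(n,k) is triangular, with the single real speed $u_0$, and the instability is caused by a nonlocal term of order $-1$. In the other direction, the standard Gevrey range for hyperbolic operators with an $n$-fold characteristic ends at the order $n/(n-1)$ \cite{Br}, which is smaller than $n/(n-2)$.

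\subsection*{Plan of the paper}

Section \ref{sec-exist} solves the differential relations for the velocities and proves existence at the threshold. Section \ref{sec-ric} shows that a classical solution forces the Riccati equation of its initial datum to have an exponentially accurate solution, holomorphic in $\lambda$. Section \ref{sec-non} proves that generic data beyond the threshold fail this test. Section \ref{sec-reg} turns the same test into Gevrey regularity for even $n$. Section \ref{sec-con} summarizes the results and lists what remains open.

\section{Solvability of CH(n,k) at the Gevrey threshold}\label{sec-exist}

From now on $n\ge3$ and $1\le|k|\le n$, unless stated otherwise. A {\bfi classical solution} is a solution of (\ref{CH}) for which the coefficients of $Q$, $U$, $U_x$ and $U_{xx}$ are $C^1$ in $(x,t)$. A function is {\bfi Gevrey of order $\sigma$} on a compact interval if $|\partial_x^df|\le C^{d+1}(d!)^\sigma$ there for all $d$. Intervals always have positive length. Data are given on the circle $\mathbb R/2\pi\mathbb Z$ or on the line.

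\subsection{The momenta and their velocities}

Let $k>0$. The positive powers of $\lambda$ in (\ref{CH}) give, with $q_p=0$ for $p>n$,
\begin{equation}\label{evol}
q_{p,t}+u_0q_{p,x}=F_p(u,q):=-\sum_{j=1}^ku_jq_{p+j,x}-2\sum_{j=0}^ku_{j,x}q_{p+j},
\qquad 1\le p\le n .
\end{equation}
The remaining powers give the {\bfi differential relations}. These have the Gelfand-Dikii first integral, which is also used in \cite{BKM1}. Put $R=\lambda^kU=\sum_j\lambda^jR_j$, so that $R_j=u_{k-j}$ and $R_0=-\frac12$. Since
\[
\partial_x\big(4QR^2-2RR_{xx}+R_x^2\big)=4R\big(RQ_x+2R_xQ-\tfrac12R_{xxx}\big),
\]
the relations hold exactly when the coefficients $\omega_1,\dots,\omega_k$ of $\lambda,\dots,\lambda^k$ in the bracket on the left are independent of $x$. That is, for $1\le j\le k$,
\begin{equation}\label{rel}
(1-\partial_x^2)R_j=-\omega_j
+\sum_{\substack{i+l=j\\ i,l\ge1}}\big(R_iR_l-2R_iR_{l,xx}+R_{i,x}R_{l,x}\big)
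+4\sum_{\substack{p+i+l=j\\ p\ge1,\ i,l\ge0}}q_pR_iR_l\,.
\end{equation}
For $k=2$ these are the relations found in \cite{HI}. In this section the $\omega_j$ are fixed constants. Successive inversions of the Helmholtz operator then give $u=u(q)$, and (\ref{evol}) becomes a closed equation $q_t=\mathcal N(q)$.

\paragraph{Definitions: Gevrey norms.}
Fix $\alpha\in[\theta,1]$. Write $\jp\xi=(1+\xi^2)^{1/2}$ and $\Lambda=(1-\partial_x^2)^{1/2}$, and set
\[
\|f\|_{\tau,s}=\|\Lambda^se^{\tau\Lambda^\alpha}f\|_{L^2},\qquad
|q|_{\tau,s}^2=\sum_{p=1}^n\|q_p\|_{\tau,s+d_p}^2,\qquad d_p=\frac{2(p-1)}n\,.
\]
On the line we allow constant backgrounds: $L^2$ is replaced by the orthogonal sum $\mathbb R\oplus L^2$, and $\Lambda$ acts on constants as the identity. On the circle, $|q|_{\tau,s}$ is finite for some $\tau>0$ exactly when $q$ is Gevrey of order $1/\alpha$.

\subsection{Local well-posedness}

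We use energy estimates with a shrinking radius, as in \cite{FT,LO}. The shifts $d_p$ distribute the loss of derivatives evenly along the chain of momenta.

\begin{theorem}[Well-posedness up to and including the order $n/(n-2)$]\label{thm-exist}$\,$\\
Let $k>0$, $\alpha\in[\theta,1]$ and $\tau_0,M>0$. There are $B,T>0$ with $BT\le\tau_0/2$ such that every datum with $|q(0)|_{\tau_0,4}\le M$ generates a smooth solution of (\ref{evol})--(\ref{rel}) for $|t|\le T$. With $\tau(t)=\tau_0-B|t|$, these solutions satisfy
\[
|q(t)|_{\tau(t),4}^2\le M^2+1,\qquad
|q(t)-\tilde q(t)|_{\tau(t),2}\le|q(0)-\tilde q(0)|_{\tau_0,2}\,.
\]
The solution is unique among those for which $|q(t)|_{\tau,4}$ is bounded for some $\tau>0$.
\end{theorem}

\begin{proof}
By symmetry we take $t\ge0$. We omit $\tau$ from the norms. All constants are uniform for $0\le\tau\le\tau_0$, and $P$ denotes various increasing polynomials.

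\emph{Velocities.} Because $\jp{\xi+\eta}^\alpha\le\jp\xi^\alpha+\jp\eta^\alpha$, the usual Fourier proof of the Sobolev product estimate gives
\[
\|fg\|_{s+\delta}\le C\big(\|f\|_{s+\delta}\|g\|_s+\|f\|_s\|g\|_{s+\delta}\big),\qquad s\ge1,\ \delta\ge0 .
\]
Induction on $j$ in (\ref{rel}) then yields, for $s\ge2$,
\begin{equation}\label{vel}
\begin{gathered}
\|u\|_{s+2}\le P(|q|_s),\qquad \|u\|_{s+2+\alpha/2}\le P(|q|_s)\big(1+|q|_{s+\alpha/2}\big),\\
\|u-\tilde u\|_{s+2}\le P(|q|_s+|\tilde q|_s)\,|q-\tilde q|_s\,.
\end{gathered}
\end{equation}

\emph{Coupling terms.} The hypothesis $\alpha\ge\theta$ is equivalent to each of the inequalities
\[
d_p+1-\tfrac\alpha2\le d_{p+1}+\tfrac\alpha2\quad(p<n),\qquad d_n+1-\tfrac\alpha2\le2+\tfrac\alpha2 .
\]
Estimate the products in $F_p$ at the index $s+d_p-\alpha/2$. The first inequality controls the factors $q_{p+j,x}$ with $j\ge1$, and the second controls the factors $u_{j,x}$. Hence
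\begin{equation}\label{coupling}
|F(u,q)|_{s-\alpha/2}\le C\big(\|u\|_{s+2}|q|_{s+\alpha/2}+\|u\|_{s+2+\alpha/2}|q|_s\big),\qquad s\ge2 .
\end{equation}

\emph{Transport term.} Let $G(\xi)=\jp\xi^se^{\tau\jp\xi^\alpha}$ with $s\ge2$. Then
\[
|G(\xi)-G(\eta)|\,|\eta|\le C\,G(\xi-\eta)\,G(\eta)\,\jp\xi^{\alpha/2}\jp\eta^{\alpha/2}\big(\jp{\xi-\eta}^{-1}+\jp\eta^{-1}\big).
\]
For $|\xi-\eta|\le|\eta|/2$ this follows from the mean value theorem. Otherwise it follows from the bound $G(\xi)+G(\eta)\le CG(\xi-\eta)e^{\tau\jp\eta^\alpha}$. Now commute the multiplier $G$ with $u_0$ and integrate the main term by parts. Since $\jp\xi^{-1}$ is square integrable, Young's inequality gives
\begin{equation}\label{transport}
|(u_0f_x,f)_s|\le C\|u_0\|_s\|f\|_{s+\alpha/2}^2 .
\end{equation}
Constant parts of $u_0$ and $f$ do not contribute to the left side.

\emph{Energy estimates.} Recall that $d_p<2$. For $h=q-\tilde q$ we have
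\[
\mathcal N(q)-\mathcal N(\tilde q)=-u_0h_x-(u_0-\tilde u_0)\tilde q_x+F(u,h)+F(u-\tilde u,\tilde q).
\]
In the inner products belonging to the norms $|\cdot|_s$, estimates (\ref{vel})--(\ref{transport}) therefore give
\begin{equation}\label{energy}
\begin{gathered}
(\mathcal N(q),q)_4\le P(|q|_4)\big(1+|q|^2_{4+\alpha/2}\big),\qquad |\mathcal N(q)|_3\le P(|q|_4),\\
(\mathcal N(q)-\mathcal N(\tilde q),h)_2\le P(|q|_4+|\tilde q|_4)\,|h|^2_{2+\alpha/2}\,.
\end{gathered}
\end{equation}
Take $B>P(2M+2)$, $T=\min(1,\tau_0)/(2B)$ and $\tau=\tau_0-Bt$. The time dependence of $\tau$ contributes $-B|q|^2_{s+\alpha/2}$ to $\frac12\frac d{dt}|q|_s^2$.

Let $\Pi_N$ be the projection onto frequencies $|\xi|\le N$. Solve the ordinary differential equation $q^N_t=\Pi_N\mathcal N(q^N)$, $q^N(0)=\Pi_Nq(0)$, in the range of $\Pi_N$. By (\ref{energy}), $\frac d{dt}|q^N|_4^2\le2B$ as long as $|q^N|_4\le M+1$. Thus $q^N$ exists on $[0,T]$ and $|q^N|_4^2\le M^2+1$.

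Moreover $|(1-\Pi_N)\mathcal N(q^N)|_2\le C/N$. For $h=q^N-q^{N'}$ with $N'\ge N$, it follows that $\frac d{dt}|h|_2^2\le C|h|_2/N$. Hence $q^N$ converges uniformly in $|\cdot|_{\tau(t),2}$, and so in every Sobolev norm. The limit is a smooth solution.

For two such solutions, the last inequality in (\ref{energy}) shows that $|q-\tilde q|_{\tau(t),2}$ does not increase. The same argument, with a suitable radius and rate $B$ on successive short time intervals, proves uniqueness.
\end{proof}

{\bf Remarks.}
\begin{itemize}
\item No sign or smallness condition is imposed on the data. In particular $q_n$ may vanish.
\item For $n=2$ one has $\theta=0$, and the estimates hold with $\alpha=0$. The approximations then converge in $|\cdot|_3$ by interpolation. This gives classical solutions of CH(2,1) and CH(2,2) for all data in $H^4\times H^5$. For $k>0$, the obstruction found below therefore begins exactly at $n=3$.
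\end{itemize}

\section{The Riccati form of the Lax pair along characteristics}\label{sec-ric}

In this section $k$ may have either sign. In terms of $m=\Psi_x/\Psi$, the Lax pair (\ref{Lax}) reads
\begin{align}
m_x+m^2&=Q,\label{Rx}\\
Dm&=V(m^2-Q)-U_xm+\tfrac12U_{xx},\label{Rt}
\end{align}
where $D=\partial_t+u_0\partial_x$ and $V=U-u_0$. We shall solve only (\ref{Rt}), backwards along the particle paths $dx/dt=u_0$. Equation (\ref{CH}) will then force (\ref{Rx}) to hold at $t=0$, up to an exponentially small error.

\paragraph{An elementary bound.}
Consider an equation with continuous complex coefficients on $[0,T]$,
\begin{equation}\label{ode}
y'=c_1y+c_2y^2+f,\quad y(T)=0,\qquad
\re c_1\ge\gamma>0,\quad |f|\le C\gamma,\quad |c_2|\le\frac{\gamma}{8C}\,.
\end{equation}
Its solution exists on $[0,T]$ and satisfies $|y|\le2C$. Indeed, as long as this bound holds on $[t,T]$, variation of constants improves it to $|y(t)|\le\gamma^{-1}\sup|c_2y^2+f|\le3C/2$.

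\begin{lemma}[A necessary condition for solvability]\label{lem-ric}$\,$\\
Consider a classical solution on $\Omega=[x_0-\rho,x_0+\rho]\times[0,\rho]$, with $q_n$ nowhere zero. Let $S$ be a branch of $\sqrt Q$, continuous on $\Omega$ and holomorphic for large $\lambda$ in a sector or half-strip $\Sigma$. Assume that, for some $c>0$,
\begin{equation}\label{hyp}
\re(VS)\ge\gamma:=c|\lambda|^{K+\nu}\quad\hbox{on }\Omega,\quad\hbox{for large }\lambda\in\Sigma .
\end{equation}
Then there are an interval $I$ centred at $x_0$, constants $C,c'>0$, and a function $m(x,\lambda)$, which is $C^1$ in $x\in I$ and holomorphic for large $\lambda\in\Sigma$, such that at $t=0$
\begin{equation}\label{approx}
|m-S|\le C,\qquad |m_x+m^2-Q|\le Ce^{-c'|\lambda|^\nu}.
\end{equation}
The same conclusion holds if the solution is given for $-\rho\le t\le0$ and $\re(VS)\le-\gamma$.
\end{lemma}

\begin{proof}
The last statement follows from the first under $(x,t,S,m)\mapsto(-x,-t,-S,-m)$.

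Put $g=0$ if $k>0$, and $g=-q_{n,x}/(4q_n)$ if $k<0$. In the second case the coefficient of $\lambda^{n+K}$ in (\ref{CH}) shows that $g=v_{K,x}/(2v_K)$, so $g$ is $C^1$. In both cases
\begin{equation}\label{forcing}
V(S_x+2gS)=VS\Big(\frac{Q_x}{2Q}+2g\Big)=O(|\lambda|^{K+\nu}).
\end{equation}
For $k>0$ this holds because $V=O(|\lambda|^{-1})$. For $k<0$ it holds because the bracket is $O(|\lambda|^{-1})$.

Choose $I$ and $T>0$ so that the particle paths starting in $I$ stay in $\Omega$ for $0\le t\le T$. Along each path solve (\ref{Rt}) with $m=S+g$ at $t=T$. Equation (\ref{CH}) says that
\begin{equation}\label{DQ}
DQ=-VQ_x-2U_xQ+\tfrac12U_{xxx},\qquad\hbox{so}\qquad DS=-VS_x-U_xS+\frac{U_{xxx}}{4S}\,.
\end{equation}
Hence $y=m-S-g$ satisfies $Dy=c_1y+c_2y^2+f$, where $c_1=2V(S+g)-U_x$, $c_2=V$ and
\[
f=V(S_x+2gS)+Vg^2-U_xg-Dg+\tfrac12U_{xx}-\frac{U_{xxx}}{4S}\,.
\]
The functions $V,U_x,U_{xx},U_{xxx}$ are $O(|\lambda|^K)=o(\gamma)$, because $\nu>0$. By (\ref{hyp}) and (\ref{forcing}), the conditions in (\ref{ode}) hold for large $\lambda$. Thus $m$ exists for $0\le t\le T$, and $m-S$ is bounded. The coefficients of (\ref{Rt}) and the terminal value are $C^1$ in $x$ and holomorphic in $\lambda$, so the same is true of $m$.

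Now let $E=m_x+m^2-Q$. The variational equation of (\ref{Rt}) is $D(m_x)=(Dm)_x-u_{0,x}m_x$. Therefore
\begin{align*}
D(m_x)&=V_x(m^2-Q)+V(2mm_x-Q_x)-U_{xx}m-(U_x+u_{0,x})m_x+\tfrac12U_{xxx},\\
D(m^2)&=2Vm(m^2-Q)-2U_xm^2+U_{xx}m .
\end{align*}
Adding these, subtracting (\ref{DQ}) and using $V_x=U_x-u_{0,x}$, we find
\begin{equation}\label{defect}
DE=(2Vm-U_x-u_{0,x})\,E .
\end{equation}
For large $\lambda$ the coefficient has real part at least $\gamma$. At $t=T$ we have $E=S_x+2gS+g_x+g^2=O(|\lambda|^{n/2})$. Hence $|E|\le C|\lambda|^{n/2}e^{-\gamma T}$ at $t=0$, which gives (\ref{approx}).
\end{proof}

\section{Nonexistence for CH(n,k) beyond the threshold}\label{sec-non}

\paragraph{Definitions: Spaces of data.}
Let $W$ be a finite nondecreasing function on $[0,\infty)$ with $W(\xi)\ge c\jp\xi^2$ for some $c>0$. Let $H^W$ be the Hilbert space of real functions with $W(|\xi|)\hat f(\xi)$ square integrable. The space of data is $\mathcal X=q^*+(H^W)^n$, where $q^*\in\mathbb R^n$ is a fixed background. We also allow the Fr\'echet space $H^\infty=\bigcap_sH^s$ in place of $H^W$.

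A datum is {\bfi somewhere solvable} if, for some interval $I$ and some $T>0$, its restriction to $I$ is the initial value of a classical solution on $I\times[0,T]$. No boundary conditions are imposed, and the velocities may be any functions for which (\ref{CH}) holds. A set is {\bfi meagre} if it is a countable union of nowhere dense sets. By Baire's theorem, the complement of a meagre subset of $\mathcal X$ is dense.

\begin{theorem}[The sharp threshold]\label{thm-non}$\,$\\
Let $n\ge3$, $1\le|k|\le n$ and $\tau_W=\liminf_{\xi\to\infty}\xi^{-\theta}\log W(\xi)$.
\begin{description}
\item[(i)] If $\tau_W=0$, the somewhere solvable data form a meagre subset of $\mathcal X$. The same holds for $H^\infty$.
\item[(ii)] If $\tau_W>0$ and $k>0$, every datum in $\mathcal X$ generates a smooth solution on the whole circle or line, for a time interval around $t=0$.
\end{description}
\end{theorem}

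Part (ii) is Theorem \ref{thm-exist} with $\alpha=\theta$ and $0<\tau_0<\tau_W$. Part (i) follows at once from Lemmas \ref{lem-gen}, \ref{lem-cover} and \ref{lem-nd} below. The use of Baire's theorem to exclude solutions near every point goes back to Lewy \cite{Le}.

\subsection{Nondegenerate data}

\begin{lemma}\label{lem-gen}
Outside a meagre subset of $\mathcal X$, every datum has the following two properties.
\begin{description}
\item[(a)] The functions $q_{n-1}$ and $q_n$ are linearly independent on every interval.
\item[(b)] If $k>0$, no solution of (\ref{rel}) on any interval, with any constants $\omega_j$, has $u_1\equiv0$.
\end{description}
\end{lemma}

\begin{proof}
It suffices to treat one compact interval $J$ with rational endpoints. Nonzero functions with bounded Fourier support lie in our spaces and cannot vanish on $J$. So the restrictions to $J$ of admissible perturbations form an infinite-dimensional space.

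Property (a) fails on $J$ exactly when the Gram determinant of $q_{n-1},q_n$ in $L^2(J)$ vanishes. This condition is closed. If $f_{n-1},f_n$ are independent on $J$, the determinant at $q+\epsilon f$ is a nonzero polynomial in $\epsilon$. Hence the condition defines a set with empty interior.

Property (b) is trivial for $k=1$, so let $k\ge2$. The functions $R_1,\dots,R_{k-1}=u_1$ solve a triangular system of linear ordinary differential equations. They depend continuously on $q$, and polynomially on $3(k-1)$ parameters: the $\omega_j$ and the values of $R_j,R_{j,x}$ at an endpoint of $J$. For each integer $A$, the data for which $u_1\equiv0$ with parameters bounded by $A$ thus form a closed set.

If $R_{k-1}\equiv0$, relation (\ref{rel}) with $j=k-1$ expresses $q_{k-1}$ through $q_1,\dots,q_{k-2}$ and the parameters, polynomially in the latter. With $q_1,\dots,q_{k-2}$ fixed, this confines $q_{k-1}|_J$ to a finite-dimensional space. So the closed set has empty interior.
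\end{proof}

\subsection{A countable family of necessary conditions}

Choose rational numbers $x_0$, $b$, $\eta\ne0$, $\mu>0$ and $\ell\in(0,1]$, an angle $\varphi\in\{\pi/n,2\pi/n\}$, and a positive integer $A$. Write
\[
J=[x_0-\ell,x_0+\ell],\qquad \lambda=b+e^{i\varphi}(r+\eta\zeta),\qquad |\zeta|\le1 .
\]
Let $\mathcal F$ be the set of data $q\in\mathcal X$ with the following property. For every real $r\ge A$ there is a function $m(x,\zeta)$, continuous together with $m_x$ on $J\times\{|\zeta|\le1\}$ and holomorphic in $|\zeta|<1$, such that
\begin{equation}\label{F}
|m|\le Ar^{n/2},\qquad
|\re m+\mu r^\nu\im\zeta|\le\frac{\mu r^\nu}{100}\,,\qquad
|m_x+m^2-Q|\le e^{-\ell\mu r^\nu}.
\end{equation}
There are countably many such sets $\mathcal F$.

\begin{lemma}\label{lem-cover}
A somewhere solvable datum with properties (a) and (b) belongs to one of the sets $\mathcal F$.
\end{lemma}

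\begin{proof}
By (a), we may shrink the domain of the solution so that $q_n\ne0$ on it. Take $\varphi=\pi/n$ if $q_n>0$, and $\varphi=2\pi/n$ if $q_n<0$. Then $e^{in\varphi}q_n<0$, and $\sin\varphi>0$ because $n\ge3$. Put
\[
w=|q_n|^{1/2},\qquad \beta=-\frac{q_{n-1}}{nq_n}\,.
\]
Let $\Sigma$ be the half-strip of points $\lambda=b+e^{i\varphi}(r+z)$, with $r$ large and $|z|\le\eta_0$. On it the two branches of $\sqrt Q$ are
\begin{equation}\label{S}
S=i\epsilon w\,r^{n/2}\Big[1+\frac n{2r}\big(z+(b-\beta)e^{-i\varphi}\big)+O(r^{-2})\Big],\qquad\epsilon=\pm1 .
\end{equation}
We shall choose rational $x_0$ and $\eta_0>0$, and then a rational $b$ with $|b-\beta(x_0,0)|<\eta_0/1000$, so that (\ref{hyp}) holds near $(x_0,0)$ for one sign $\epsilon$. There are three cases.

\emph{Case $k>0$.} Here
\[
\re(VS)=\epsilon\,wu_1r^\nu\sin\varphi+O(r^{\nu-1}).
\]
By (b) we can choose $x_0$ with $u_1(x_0,0)\ne0$. We take $\eta_0=1$.

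\emph{Case $k<0$ and $\sin K\varphi\ne0$.} Here
\[
\re(VS)=-\epsilon\,wv_Kr^{K+n/2}\sin K\varphi+O(r^{K+\nu}).
\]
Any interior point $x_0$ will do, with $\eta_0=1$.

\emph{Case $k<0$ and $\sin K\varphi=0$.} Now $K\ge2$. The polynomial $(U^2Q)_x=U(\frac12U_{xxx}-Q_t)$ has degree at most $K+n\le2K+n-2$ in $\lambda$. So the two leading coefficients of $U^2Q$ are independent of $x$. Their ratio shows that
\[
\kappa(t)=\frac{v_{K-1}}{v_K}-\frac{n\beta}2
\]
depends only on $t$. With $K'=K+n/2$, multiplication of (\ref{S}) by $V$ gives
\[
VS=i\epsilon\,wv_K\cos(K\varphi)\,r^{K'}\Big[1+\frac1r\big(K'z+(K'b+\kappa)e^{-i\varphi}\big)+O(r^{-2})\Big],
\]
and hence
\[
\re(VS)=\epsilon\,wv_K\cos(K\varphi)\,r^{K+\nu}\big[(K'b+\kappa)\sin\varphi-K'\im z+O(r^{-1})\big].
\]
By (a), $\beta(\cdot,0)$ is not constant, so we can choose $x_0$ with $K'\beta(x_0,0)+\kappa(0)\ne0$. For small $\eta_0$, small $t$ and large $r$, the last bracket is bounded away from zero.

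In each case Lemma \ref{lem-ric} supplies a function $m$ satisfying (\ref{approx}). Put $\eta=\epsilon\eta_0$ and $z=\eta\zeta$. By (\ref{S}),
\[
\re m=-\tfrac n2\,w\,r^\nu\big[\eta_0\im\zeta-\epsilon(b-\beta)\sin\varphi\big]+o(r^\nu).
\]
Choose $\mu$ close to $\frac n2w(x_0,0)\eta_0$. Then choose $\ell$ so small that $J\subset I$, $\ell\mu<c'$, and $w,\beta$ are nearly constant on $J$. All three inequalities in (\ref{F}) now hold for $r\ge A$, if $A$ is large.
\end{proof}

\subsection{Small perturbations destroy the necessary conditions}

We compare two Riccati solutions through the linear equation for their difference, in the spirit of local Borg-Marchenko theory \cite{GS}. A Gaussian average in $\zeta$ will remove the unknown boundary values.

\begin{lemma}\label{lem-nd}
If $\tau_W=0$, or if $\mathcal X$ is built on $H^\infty$, each set $\mathcal F$ is nowhere dense.
\end{lemma}

\begin{proof}
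\emph{The perturbation.} Fix $\theta'\in(\theta,1)$. Let $\hat\chi$ be a real, even Gevrey function of order less than $1/\theta'$, supported in $[-1,1]$ and normalized so that $\int\chi=1$. Then $|\chi(z)|\le Ce^{-|z|^{\theta'}}$. With a large constant $L$, to be fixed below, put
\[
N=\ell\mu r^\nu,\qquad M=Lr^{n/2},\qquad f_r(x)=e^{-N/4}M\chi\big(M(x-x_0)\big).
\]
On the circle, $f_r$ denotes the periodization of this function. By (\ref{exponents}), $N=\ell\mu L^{-\theta}M^\theta$. The frequencies of $f_r$ lie in $[-M,M]$, so
\[
\|f_r\|_{H^W}\le CM^{1/2}\,W(M)\,e^{-N/4}.
\]
If $\tau_W=0$, this tends to zero along some sequence $r\to\infty$. Also $f_r\to0$ in every $H^s$.

Let $q\in\mathcal F$. We claim that, for all large $r$, the set $\mathcal F$ contains no datum
\begin{equation}\label{tilde}
\tilde q=q+(f_r,0,\dots,0)+h\qquad\hbox{with}\qquad\sup_J|h|<e^{-2N}.
\end{equation}
The data (\ref{tilde}) form an open set. The claim thus shows that $q$ is a limit of points outside $\overline{\mathcal F}$. A nonempty open subset of $\overline{\mathcal F}$ would contain a point of $\mathcal F$, so the lemma follows.

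\emph{An upper bound.} Suppose that $\tilde q\in\mathcal F$. Let $m,\tilde m$ be the functions in (\ref{F}) for $q,\tilde q$ at this value of $r$, and put
\[
\Phi(x,\zeta)=\int_{x_0}^x(m+\tilde m)\,dx',\qquad Z=(\tilde m-m)e^\Phi .
\]
By (\ref{F}), with $y=(x-x_0)/\ell\in[-1,1]$,
\begin{equation}\label{Phi}
|\Phi|\le2Ar^{n/2}|x-x_0|,\qquad \re\Phi\le N\big(-2y\im\zeta+|y|/50\big).
\end{equation}
Also $\tilde Q-Q=\lambda f_r+O(r^ne^{-2N})$ on $J$, and therefore $Z_x=\big(\lambda f_r+O(e^{-N})\big)e^\Phi$. For real $\zeta\in[-1,1]$, integration over $J$ gives
\begin{equation}\label{identity}
\lambda\int_Jf_re^\Phi\,dx=Z(x_0+\ell,\zeta)-Z(x_0-\ell,\zeta)+O(e^{-N/2}).
\end{equation}

Multiply (\ref{identity}) by $e^{-N\zeta^2/2}$ and integrate over $-1\le\zeta\le1$. By Cauchy's theorem, the path may be moved to the upper unit semicircle in the term $Z(x_0+\ell,\zeta)$, and to the lower one in the term $Z(x_0-\ell,\zeta)$. On these arcs put $v=|\im\zeta|\in[0,1]$, so that $\re\zeta^2=1-2v^2$. Then (\ref{Phi}) gives
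\[
\re\big(\Phi-\tfrac12N\zeta^2\big)\le N\big(-2v+\tfrac1{50}-\tfrac12+v^2\big)\le-\tfrac{12}{25}N .
\]
Consequently
\begin{equation}\label{upper}
\Big|\int_{-1}^1e^{-N\zeta^2/2}\,\lambda\int_Jf_re^\Phi\,dx\,d\zeta\Big|\le Cr^{n/2}e^{-12N/25}.
\end{equation}

\emph{A lower bound.} Let $\zeta$ be real and $z=M(x-x_0)$, so that $|z|\le M\ell$. By (\ref{Phi}), $|\Phi|\le2A|z|/L$. For large $L$ we also have
\[
\re\Phi\le N|y|^\theta=\ell^{1-\theta}\mu L^{-\theta}|z|^\theta\le|z|^\theta .
\]
Since $|e^\Phi-1|\le|\Phi|\max(1,e^{\re\Phi})$, it follows that
\[
\Big|e^{N/4}\int_Jf_re^\Phi\,dx-1\Big|\le\frac{2A}L\int_{\mathbb R}|z\chi(z)|\,e^{|z|^\theta}dz+o(1)\qquad(r\to\infty).
\]
The term $o(1)$ accounts for the tail $\int_{|z|>M\ell}|\chi|$. On the circle it also includes the other translates in $f_r$, which contribute $O(Me^{N/50-M^{\theta'}})$.

Fix $L$, depending only on $\chi$ and the parameters of $\mathcal F$, so that the first term on the right is at most $1/4$. Since $\lambda=re^{i\varphi}(1+o(1))$, the left side of (\ref{upper}) is then at least
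\[
\tfrac12\,r\,e^{-N/4}\int_{-1}^1e^{-N\zeta^2/2}\,d\zeta\ \ge\ c\,rN^{-1/2}e^{-N/4}.
\]
As $\frac14<\frac{12}{25}$ and $N=\ell\mu r^\nu$, this contradicts (\ref{upper}) for large $r$, uniformly in $h$. The claim is proved.
\end{proof}

\paragraph{Example: CH(3,1).}
With $q_1=u-u_{xx}+\omega_1$, the first three-component system is
\[
q_{1,t}+uq_{1,x}+2u_xq_1=\tfrac12q_{2,x},\qquad
q_{2,t}+uq_{2,x}+2u_xq_2=\tfrac12q_{3,x},\qquad
q_{3,t}+uq_{3,x}+2u_xq_3=0 .
\]
It is locally solvable for all data with the weight $W=\exp(\tau\jp\xi^{1/3})$, however small $\tau>0$ is. If instead $W=\exp(\xi^{1/3}/\log\xi)$ for large $\xi$, generic data are nowhere solvable.

\medskip
{\bf Remarks.}
\begin{itemize}
\item Part (i) of Theorem \ref{thm-non} covers $H^s$ for $s\ge2$ and the Gevrey weights $\exp(\tau\jp\xi^{1/\sigma})$ for $\sigma>n/(n-2)$. In these spaces every datum, including that of any smooth soliton or finite-gap solution in the space, is a limit of nowhere solvable data.
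\item For $k>0$ the meagre set can contain data outside the critical Gevrey class. For example, setting $q_2=\dots=q_n=0$ reduces CH(n,1) to CH.
\end{itemize}

\section{Automatic Gevrey regularity for even $n$}\label{sec-reg}

When $n$ is even and $q_n>0$, the spectral problem oscillates only along non-real directions of large $\lambda$. Lemma \ref{lem-ric} applies along all of them. This replaces the generic statement of Theorem \ref{thm-non} by one about every solution.

\paragraph{The Ramis-Sibuya theorem.}
We use the following result; see \cite[Chapter XI]{HS}, and \cite{Ba} for functions with values in a Banach space. Let finitely many open sectors cover $\{|\lambda|>R\}$ in cyclic order, with only neighbouring sectors overlapping. On each sector let a bounded holomorphic function be given, with values in a complex Banach space. Suppose that neighbouring functions differ by $O(e^{-c|\lambda|^\nu})$ on the overlaps, where $c>0$. Then all the functions have a common asymptotic expansion $\sum_{j\ge0}a_j\lambda^{-j}$, and
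\begin{equation}\label{RS}
\|a_j\|\le C_1A^j(j!)^{1/\nu}\qquad\hbox{for some }C_1,A\ge1 .
\end{equation}
It is well known that analytic potentials have WKB series with Gevrey bounds; see \cite{Ni}. The proof below needs an implication in the opposite direction, from the series to the potential.

\begin{theorem}[Regularity of classical solutions]\label{thm-reg}$\,$\\
Let $n\ge4$ be even and $k>0$. Consider a classical solution of CH(n,k) in a full neighbourhood of $(x_0,t_0)$, with $q_n>0$ and $u_1\ne0$ at that point. Then $q(\cdot,t_0)$ is Gevrey of order $n/(n-2)$ near $x_0$.
\end{theorem}

\begin{proof}
Take $t_0=0$ and write $n=2h$, so that $\nu=h-1$. For large $|\lambda|$, the root $S=w\lambda^h(1+O(\lambda^{-1}))$ of $Q$, with $w=q_n^{1/2}$, is single-valued. Fix a sign $\pm$.

\emph{Riccati solutions on sectors.} Let $\varphi_1,\dots,\varphi_n$ be the directions with $\cos h\varphi_i=0$, in cyclic order. None is a multiple of $\pi$, so $|\cos\nu\varphi_i|=|\sin\varphi_i|>0$. Now $VS=u_1w\lambda^\nu(1+O(\lambda^{-1}))$. Hence, for small $\delta>0$, the function $\re(VS)$ has a fixed sign and modulus at least $c|\lambda|^\nu$ on each sector $|\arg\lambda-\varphi_i|<2\delta$. Apply Lemma \ref{lem-ric} to the branch $\pm S$, using positive or negative times according to the sign. On a common interval $I$ we obtain functions $m=\pm S+O(1)$ that satisfy (\ref{Rx}) at $t=0$ up to $O(e^{-c|\lambda|^\nu})$.

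On each remaining sector $\varphi_i+\delta<\arg\lambda<\varphi_{i+1}-\delta$ we have $|\re S|\ge c|\lambda|^h$. There we solve (\ref{Rx}) exactly at $t=0$. With $m=\pm S+y$ it reads
\[
y_x=\mp2Sy-y^2\mp S_x .
\]
We impose $y=0$ at the endpoint of $I$ for which (\ref{ode}) applies, reversing $x$ if necessary. This again gives $m=\pm S+O(1)$, holomorphic in $\lambda$.

On an overlap, the difference $d=\tilde m-m$ of the two functions is bounded and satisfies
\[
d_x+(m+\tilde m)\,d=O(e^{-c|\lambda|^\nu}).
\]
Here $\re(m+\tilde m)$ has a fixed sign and modulus at least $c|\lambda|^h$. Integrating from an endpoint of $I$ in the decaying direction gives $d=O(e^{-c|\lambda|^\nu})$ on the middle half $J$ of $I$.

The Ramis-Sibuya theorem therefore applies to the functions $\lambda^{-h}m$, with values in $C(J)$. For the two signs it yields series $a^\pm=\sum_ja_j^\pm(x)\lambda^{-j}$ that satisfy (\ref{RS}), with $a_0^\pm=\pm w$.

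\emph{A closed system for the coefficients.} Insert the expansions into the integrated form of (\ref{Rx}). This shows that each $a_j^\pm$ is $C^1$ and that, as formal series,
\begin{equation}\label{formal}
\lambda^{-h}a^\pm_x+(a^\pm)^2=\lambda^{-n}Q .
\end{equation}
Subtract the two equations. Since $a_0^+-a_0^-=2w\ne0$, we find $a^++a^-=O(\lambda^{-h})$. Adding them gives
\[
2\lambda^{-n}Q=\lambda^{-h}(a^++a^-)_x+(a^++a^-)^2-2a^+a^-=-2a^+a^-+O(\lambda^{-n}).
\]
Let $[\,\cdot\,]_j$ denote the coefficient of $\lambda^{-j}$. We have shown that
\begin{equation}\label{trace}
q_{n-j}=-[a^+a^-]_j\,,\qquad0\le j<n .
\end{equation}
The momenta can now be eliminated from (\ref{formal}):
\begin{equation}\label{closed}
\partial_xa_j^\pm=-[(a^\pm)^2]_{j+h}+
\begin{cases}-[a^+a^-]_{j+h},&j<h,\\ 1/4,&j=h,\\ 0,&j>h.\end{cases}
\end{equation}
In particular, all the $a_j^\pm$ are smooth.

\emph{Derivative bounds.} The number $\Gamma=\sup_N\sum_{l=0}^N\binom Nl^{-1/\nu}$ is finite, because $\binom Nl\ge2^{\min(l,N-l)}$. Put $C_2=3\Gamma^2C_1$. We prove by induction on $d$ that, for all $j$,
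\begin{equation}\label{induction}
\sup_J|\partial_x^da_j^\pm|\le C_1C_2^{\,d}\,A^{j+hd}\big((j+hd)!\big)^{1/\nu}.
\end{equation}
For $d=0$ this is (\ref{RS}). Assume it up to order $d$. Let $a,\tilde a$ be any of the two series, and put $N=j+hd$. Leibniz's rule gives
\[
|\partial_x^d[a\tilde a]_j|\le C_1^2C_2^{\,d}A^N(N!)^{1/\nu}\sum_{l=0}^j\sum_{i=0}^d\binom di\binom N{l+hi}^{-1/\nu}.
\]
Vandermonde's identity implies $\binom N{l+hi}\ge\binom jl\binom di^h$. Since $1-h/\nu=-1/\nu$, the double sum is at most $\Gamma^2$. Thus
\begin{equation}\label{quad}
|\partial_x^d[a\tilde a]_j|\le\tfrac13\,C_1C_2^{\,d+1}A^{j+hd}\big((j+hd)!\big)^{1/\nu}.
\end{equation}
Differentiate (\ref{closed}) $d$ times and apply (\ref{quad}) with $j+h$ in place of $j$. There are at most two quadratic terms, and the constant $1/4$ obeys the same bound. This proves (\ref{induction}) at order $d+1$.

Finally, (\ref{trace}) and (\ref{quad}) give $\sup_J|\partial_x^dq_p|\le C^{d+1}(d!)^{h/\nu}$, and $h/\nu=n/(n-2)$.
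\end{proof}

\begin{corollary}[An exact solvability criterion for CH(n,1)]\label{cor}$\,$\\
Let $n\ge4$ be even, and let $q$ be a periodic $C^1$ datum with $q_n>0$. Then CH(n,1) has a classical solution with this datum for $|t|<T$, for some $T>0$, if and only if $q$ is Gevrey of order $n/(n-2)$.
\end{corollary}

\begin{proof}
Here $u_1=-\frac12$. Necessity follows from Theorem \ref{thm-reg} and the compactness of the circle. Sufficiency is Theorem \ref{thm-exist}.
\end{proof}

{\bf Remarks.}
\begin{itemize}
\item The order in Theorem \ref{thm-reg} is optimal, since Theorem \ref{thm-exist} provides two-sided solutions for data of exactly that order.
\item The hypothesis $u_1\ne0$ cannot be dropped. With $q_1=q_3=u_1=0$, the system CH(4,2) becomes CH(2,1) in the spectral parameter $\lambda^2$. It then has two-sided classical solutions of finite smoothness with $q_4>0$.
\end{itemize}

\section{Conclusion}\label{sec-con}

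\paragraph{Main results of the paper.}
For $n\ge3$ and $1\le k\le n$, the local solvability of CH(n,k) in a weighted Fourier space is decided by the number $\tau_W$. If it is positive, all data have solutions. If it vanishes, generic data have no classical solution near any point, and this also holds for negative $k$. Thus no member of the family with three or more components is well posed for smooth data, although each has a Lax pair. For even $n$, Corollary \ref{cor} identifies exactly which periodic data with $q_n>0$ have two-sided solutions of CH(n,1).

\paragraph{Properties of the CH(n,k) systems.}
The exponent $\theta$ arose in two independent ways.
\begin{description}
\item (i) The chain of momenta loses $n-1$ derivatives, and the Helmholtz inversion in the last equation returns one. Each of the $n$ equations therefore loses $(n-2)/n$ derivatives in (\ref{coupling}).
\item (ii) For $k>0$, the Lax pair oscillates in space at the frequency $|\lambda|^{n/2}$ and grows along particle paths at the rate $|\lambda|^{n/2-1}$, as in (\ref{defect}). The ratio of these exponents is again $(n-2)/n$.
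\end{description}

\paragraph{Future challenges.}
For $k<0$ we have proved only nonexistence, and we do not claim that $n/(n-2)$ is the threshold there. For odd $n$, or for $q_n<0$, some oscillatory directions of $\lambda$ are real, and an exact description of the solvable data remains open. It would also be useful to decide whether uniqueness in Theorem \ref{thm-exist} holds among all classical solutions, and to extend Lemma \ref{lem-ric} to the rational potentials of \cite{KM}.

\end{document}
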